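\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\defeq}{\vcentcolon=}

\title{Common zeros of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The non-elliptic zeros of the Eisenstein series $E_k$ are recorded by a rational polynomial $\varphi_k$ of degree about $k/12$, which is conjecturally irreducible. If so, each of these zeros determines the weight. We prove that, for every $k$, all but an absolutely bounded number of the zeros of $E_k$ are zeros of no other Eisenstein series. We also prove that if $k\neq l$ are multiples of $8$, then $E_k$ and $E_l$ have a common zero if and only if $3\nmid kl$.
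\end{abstract}
\maketitle

\section{Introduction}
For even $k\geq 4$ consider the Eisenstein series
\[
E_k(z)\defeq 1-\frac{2k}{B_k}\sum_{n=1}^\infty \sigma_{k-1}(n)e^{2\pi i nz}
\]
for $\mathrm{SL}_2(\Z)$, and attach to it the polynomial
\[
\varphi_k(X)\defeq\prod_{z}(X-j(z)),
\]
where $z$ runs over the inequivalent zeros of $E_k$ with $j(z)\neq 0,1728$. It has rational coefficients and degree $k/12+O(1)$; the first nonconstant one is $\varphi_{12}(X)=X-\frac{432000}{691}$. Computations of Gekeler \cite{gekeler} suggest that every nonconstant $\varphi_k$ is irreducible. Gonz\'alez \cite{gonzalez} proved this for $k=12\cdot 2^\ell$, and Chiriac and Jorza \cite{cj} have sharpened the $2$-adic estimates behind that proof.

The nonconstant $\varphi_k$ are distinct (see \cite{monomials}), so irreducibility would make them pairwise coprime. Some pairs can be separated by locating the zeros on the unit circle, where they lie by \cite{rsd}. For instance, the zeros of $E_k$ and $E_{k+12}$ interlace \cite{nozaki}. Such arguments need $l$ to be limited in terms of $k$, because the zeros of $E_l$ become dense on the arc. The weaker question of when one Eisenstein series divides another is treated in \cite{bjx} under an irreducibility hypothesis. Our main theorem establishes the predicted coprimality for all weights at once, up to a bounded error.

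\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that, for every even $k\geq4$, at most $C$ roots of $\varphi_k$ are roots of some $\varphi_l$ with $l\neq k$. In particular, $\deg\gcd(\varphi_k,\varphi_l)\leq C$ whenever $k\neq l$.

Moreover, there is an integer $M\geq 1$ such that, if $M\mid k$, then $\varphi_k$ is coprime to $\varphi_l$ for every $l\neq k$.
\end{theorem}

It follows that an Eisenstein series of sufficiently large weight divides no other Eisenstein series. For weights divisible by $8$ we have an explicit result.

\begin{theorem}
\label{thm:eight}
Let $k\neq l$ be positive multiples of $8$. Then $\varphi_k$ and $\varphi_l$ are coprime, except possibly when $13\mid\gcd(k,l)$ and $3\nmid kl$, in which case they have at most four common roots. In particular, $E_k$ and $E_l$ have a common zero in the upper half-plane if and only if $3\nmid kl$.
\end{theorem}

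We do not prove Gekeler's conjecture itself. It predicts that one can take $C=0$; our $C$ and $M$ come from a compactness argument and are not computed.

The proofs are $2$-adic. We write $E_k$ as a perturbed sum of three $(k/2)$-th powers, where the perturbation is $2$-adically analytic in $k$. This is an explicit form of the Kummer congruences at a supersingular prime (compare Katz \cite{katz}), and it allows us to treat the weight as a variable, as in Skolem's method. We then show that a common zero has bounded ramification and bounded residue degree at $2$. For the second step we differentiate with respect to Teichm\"uller representatives. This use of derivations follows Ax \cite{ax}. Teichm\"uller points have been studied by related methods by Buium \cite{buium} and, with perfectoid spaces, by Xie \cite{xie}. The unperturbed power sums give the Cauchy--Mirimanoff polynomials, which Beukers \cite{beukers} proved to be coprime by Diophantine approximation; that argument depends on having exact powers.

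\section{Preliminaries}
Let $v$ be the valuation on $\mathbb{C}_2$ with $v(2)=1$, and let $\OO$, $\mm$ and $\F$ be its valuation ring, maximal ideal and residue field. Let $W\subset\OO$ be the ring of Witt vectors of $\F$, with fraction field $K$. A bar denotes reduction and $[\,\cdot\,]$ the Teichm\"uller lift. For a unit $y$ put $\langle y\rangle\defeq y/[\bar y]$ and $\log y\defeq\log\langle y\rangle$. We write $O(y)$ for a quantity of valuation at least $v(y)$, and $O(2^r)$ for one of valuation at least $r$.

Products and functions of triples are taken coordinatewise, $v(Y)$ is the least valuation of a coordinate of $Y$, and $X\parallel Y$ means that $X$ and $Y$ are proportional. We put
\begin{gather*}
X\cdot Y\defeq X_1Y_1+X_2Y_2+X_3Y_3,\qquad \sigma(Y)\defeq Y_1Y_2+Y_2Y_3+Y_3Y_1,\\
\nabla Y\defeq(Y_2-Y_3,\,Y_3-Y_1,\,Y_1-Y_2).
\end{gather*}

Given a lattice $\Lambda\subset\mathbb{C}$, let $G_k\defeq\sum_{0\neq\lambda\in\Lambda}\lambda^{-k}$ and define a triple $x$ with sum zero by $\wp'^2=4\prod_i(\wp+x_i)$. Put $a\defeq\sigma(x)$ and $\theta\defeq a/x^2$. Then $j=6912a^3/(4a^3+27(x_1x_2x_3)^2)$.

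\begin{proposition}
\label{prop:formula}
There are polynomials $\gamma_r\in\Z_{(2)}[T]$ of degree at most $r/2$, beginning with
\[
\gamma_0=1,\quad\gamma_1=0,\quad\gamma_2=-1-\tfrac35T,\quad\gamma_3=\tfrac47-\tfrac{36}{35}T,\quad\gamma_4=-\tfrac{57}7-\tfrac{54}{35}T+\tfrac{21}5T^2,
\]
such that, if $u(s,T)\defeq\sum_{r\geq0}\binom sr2^r\gamma_r(T)$, then for $k=2h\geq4$ we have
\[
(1-2^{2-k})\,k!\,G_k=\Phi_h(x)\defeq\sum_{i=1}^3x_i^h\,u(h,\theta_i).
\]
\end{proposition}
\begin{proof}
The three functions $(\wp+x_i)^{1/2}=z^{-1}+\cdots$ are odd and $2\Lambda$-periodic. They have simple poles on $\Lambda$, with residues given by the three nontrivial characters of $\Lambda/2\Lambda$. Their sum is therefore $2\zeta(z/2)-\zeta(z)$, where $\zeta(z)=z^{-1}-\sum G_kz^{k-1}$ is the Weierstrass function. Since
\[
z^2(\wp+x_i)=1+x_iz^2-\frac a5z^4-\frac{x_i^3+ax_i}{7}z^6+\frac{a^2}{75}z^8+\cdots,
\]
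we can write $z(\wp+x_i)^{1/2}=\sum_h x_i^hu(h,\theta_i)z^{2h}/(2h)!$ with $u(h,T)\in\Q[T]$ of degree at most $h/2$. This gives the formula for $G_k$. The values of $u(h,T)$ for $0\leq h\leq4$ are
\[
1,\quad 1,\quad-3-\tfrac{12}5T,\quad-\tfrac{45}7-\tfrac{108}7T,\quad-135-72T+\tfrac{336}5T^2.
\]
Define $2^r\gamma_r$ to be the $r$-th forward difference of $h\mapsto u(h,T)$ at $0$. It remains to show that $\gamma_r$ is $2$-integral.

Normalize $x_i=1/3$ and regard $\beta\defeq a+1/3$ as an indeterminate, so that $\theta_i=9\beta-3$. The function $t=(\wp+x_i)^{-1/2}$ satisfies $t'^2=1-t^2+\beta t^4$. Integrating the binomial series for $dz/dt$ gives $z/t=\sum_n\phi(n)t^{2n}/(2n)!$, where
\[
\phi(n)=\frac{\psi(n)}{2n+1}\sum_{m\geq0}4^m\binom n{2m}\frac{(-\beta)^m(2m-1)!!}{(2n-1)(2n-3)\cdots(2n-2m+1)},
\]
and $\psi$ is defined on $\Z$ by $\psi(0)=1$ and $\psi(n+1)=(2n+1)^2\psi(n)$. On the coefficients of such expansions, $d^2/dz^2$ acts as the operator
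\[
(Hf)(n)=f(n+1)-4n^2f(n)+4\beta n(n-1)(2n-1)^2f(n-1).
\]
Hence $u(h,\theta_i)=((3H)^h\phi)(0)$ and $2^r\gamma_r(\theta_i)=((3H-1)^r\phi)(0)$.

Let $\mathsf d$ be the forward difference operator. Let $\mathcal A$ be the set of functions $f$ from $\Z$ to the restricted power series ring $\Z_2\langle\beta\rangle$ such that $2^r\mid\mathsf d^rf$ for all $r$. By the Leibniz rule $\mathcal A$ is a ring. It is closed under shifts and uniform limits, and $\mathsf d\mathcal A\subset2\mathcal A$. It contains the functions $2^r\binom nr$, and the functions $(2n+c)^{-1}$ with $c$ odd. From $\mathsf d\psi=8\binom{n+1}2\psi$ we get $\mathsf d^r\psi\in2^r\mathcal A\psi$ by induction, so $\psi\in\mathcal A$. Thus $\phi\in\mathcal A$. Finally, $4n^2$ and $4n(n-1)$ lie in $2\mathcal A$, so $3H-1$ maps $\mathcal A$ into $2\mathcal A$.
\end{proof}

\begin{corollary}
\label{cor:g}
For $s\in\Z_2$ we have $u(s,T)=\exp\bigl(2s(s-1)g(s,T)\bigr)$, where
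\[
g(s_0+2y,T)\in1+T+2T^2+4\Z_2\langle y,T\rangle\qquad(s_0=0,1).
\]
In particular, $\Phi_h\equiv x_1^h+x_2^h+x_3^h\pmod 4$.
\end{corollary}
\begin{proof}
We work in $\Z_2\langle y,T\rangle$ with $s=s_0+2y$. We have $u=1+2s(s-1)\tilde g$, where
\[
\tilde g=\sum_{r\geq2}\frac{2^{r-1}}{r!}(s-2)\cdots(s-r+1)\gamma_r.
\]
The factor $2^{r-1}/r!$ is $2$-integral, and even for $r=5$, and every second linear factor is even. So the series converges and $\tilde g\equiv\gamma_2+\frac13(s-2)(s-3)\gamma_4\pmod4$. Now $\gamma_4\equiv\gamma_2^2\pmod2$ and $(s-2)(s-3)\equiv s(s-1)+2\pmod 4$. Taking the logarithm gives
\[
g\equiv\tilde g-s(s-1)\tilde g^2\equiv\gamma_2+2\gamma_2^2\equiv1+T+2T^2\pmod4.\qedhere
\]
\end{proof}

We record some elementary facts about triples. Over any field, if $X\neq0$ has sum zero and $X\cdot Y=0$, then for some scalar $c$ we have
\begin{equation}
\label{eq:cross}
\nabla Y=cX,\qquad X\cdot Y^2=-c^2X_1X_2X_3.
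\end{equation}
If $v(Z)>1$, then
\begin{equation}
\label{eq:U}
\nabla\exp Z=U(Z)\nabla Z,\qquad U(Z)_1\defeq\sum_{r\geq0}\frac{Z_2^r+Z_2^{r-1}Z_3+\cdots+Z_3^r}{(r+1)!},
\end{equation}
with the other coordinates obtained cyclically, and $U(Z)=1+O(2^{v(Z)-1})$.

Let $V\subset\F^3$ be the plane of triples with sum zero. On $V$ the map $\nabla$ is the identity, and the dot product is alternating and nondegenerate. Call $\eps\in V$ \emph{regular} if no coordinate vanishes. In that case $\eps\cdot\eps^2=\eps_1\eps_2\eps_3\neq0$, so $\eps$ and $\eps^2$ are a basis of $V$. The quadratic form $\sigma$ vanishes on $V$ exactly along $\bar\omega$ and $\bar\omega^2$, where $\omega\defeq(\zeta_3,\zeta_3^2,1)$. Squaring the sum of the $[\xi_i^{1/2}]$ shows that
\begin{equation}
\label{eq:teich}
[\xi_1]+[\xi_2]+[\xi_3]\equiv2[\sigma(\xi)^{1/2}]\pmod4\qquad(\xi\in V).
\end{equation}

\begin{lemma}
\label{lem:powers}
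Put $\mu_w(r)\defeq\min_{0\leq i\leq w}(2^ir-i)$ and $\mu\defeq\mu_\infty$. Let $R=1+\alpha t$, where $\bar\alpha$ is regular and $t\in\mm$, and let $n\neq 0$ be an integer with $v(n)=w$. Then
\[
v(R^n-1)=v(\nabla R^n)=w+\mu_w(v(t)),\qquad v(\log R)=v(\nabla\log R)=\mu(v(t)).
\]
\end{lemma}
\begin{proof}
In either series the terms of least valuation have exponent $2^i$, for one value of $i$ or two consecutive ones. They cannot cancel, because $\bar\alpha^{2^i}$ and $\bar\alpha^{2^{i+1}}$ are independent.
\end{proof}

\section{Location of the roots}
From now on a \emph{point} is a point $x$ of the projective line $x_1+x_2+x_3=0$ over $\mathbb{C}_2$, scaled so that $v(x)=0$. A \emph{disc} is the set of points with a given reduction $\eps$. Each root of $\varphi_{2h}$ is the $j$-invariant of a root of $\Phi_h$. The letters $h\neq h'$ denote integers $\geq2$, and a \emph{common root} is a root of both $\Phi_h$ and $\Phi_{h'}$. We write $X\defeq x^hu(h,\theta)$, so that $\Phi_h(x)=X_1+X_2+X_3$. Objects attached to $h'$ carry a prime.

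\begin{lemma}
\label{lem:irregular}
If one of the three irregular discs contains a common root, then $h\equiv h'\equiv2\pmod4$, and $\Phi_h$ has only two roots in that disc.
\end{lemma}
\begin{proof}
Take $x=(\pi,1,-1-\pi)$ with $\pi\in\mm$, and write $h=2^em$ with $m$ odd. Then $\Phi_h\equiv(\pi^m+1+(1+\pi)^m)^{2^e}\pmod2$. If $e=0$, the disc contains one root, which lies in $K$. If $e\geq1$, the constant term is $2$ modulo $4$. There is then no root if $m=1$, and otherwise there are $2^e$ roots, all with $v(\pi)=2^{-e}$. So a common root requires $e=e'\geq1$ and $m,m'\geq3$.

At such a root $v(X_1)=hv(\pi)=m$, since $\deg\gamma_r\leq r/2$. Therefore
\[
\log(1+\pi)+2(h-1)\bigl(g(h,\theta_3)-g(h,\theta_2)\bigr)=\frac1h\log\frac{X_3}{X_2}=\frac1h\log\Bigl(1+\frac{X_1}{X_2}\Bigr)
\]
has valuation $m-e$. Subtract the same equation for $h'$. As $m\neq m'$, the valuation of the result is an integer. By Corollary \ref{cor:g} it equals $1+v(h-h')+v(\theta_3-\theta_2)$, and $v(\theta_3-\theta_2)=v(2\pi+\pi^2)=2^{1-e}$. Hence $e=1$.
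\end{proof}

{\it Remark}. For $m=3$ and $e\geq1$ these discs contain all the roots, and $v(j)=8-2^{1-e}$. This recovers the theorem of \cite{gonzalez}.

\smallskip
Now let $x$ be a point with regular reduction $\eps$, and put $\alpha\defeq\nabla x$. Then $\bar\alpha=\eps$, $x\cdot\alpha=0$ and $\nabla\alpha=-3x$, and the disc of $x$ consists of the points $x(1+\alpha t)$ with $t\in\mm$. By Corollary \ref{cor:g},
\begin{equation}
\label{eq:taylor}
\Phi_h\bigl(x(1+\alpha t)\bigr)=\sum_{r\geq0}c_rt^r,\qquad c_r=\binom hrX\cdot\alpha^r+O\bigl(2h(h-1)\bigr).
\end{equation}
In each regular disc fix a center $\hat\eps\in W^3$, put $\hat\alpha\defeq\nabla\hat\eps$, and write the points of the disc as $x=\hat\eps(1+\hat\alpha\pi)$. The \emph{depth} of $x$ is $\rho\defeq\min(1,v(\pi))$. If $\rho<1$, no $K$-rational point has the form $x(1+O(2^r))$ with $r>\rho$.

Put $\xi\defeq\eps^h$. The disc can contain a root of $\Phi_h$ only if $\xi\in V$. In this case we say that $h$ has
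\begin{itemize}
\item type S if $h$ is odd and $\xi\nparallel\eps$,
\item type E if $h$ is even and $\sigma(\xi)\neq0$,
\item type L otherwise.
\end{itemize}
In type L we need more notation. If $h$ is odd, put $h_0\defeq1$ and $x^*\defeq x$. If $h$ is even, put $h_0\defeq0$ and let $x^*$ be whichever of $\omega,\omega^2$ reduces to a multiple of $\xi$. Then $n\defeq h-h_0$ is even, and the equation $\Phi_h(x)=0$ reads
\begin{equation}
\label{eq:typeL}
x^*\cdot Y=0,\qquad Y\defeq\langle x\rangle^nu(h,\theta).
\end{equation}
Here $\log Y=nL$, where $L\defeq\log x+2(h+h_0-1)g(h,\theta)$.

\begin{lemma}
\label{lem:count}
In type S the disc contains exactly one root of $\Phi_h$, and it is $K$-rational. In type E the roots in the disc, if any, are those of an Eisenstein polynomial in $W[\pi]$ of degree divisible by $2^{v(h)}$. In type L, at every point of the disc,
\begin{equation}
\label{eq:coeffs}
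v(c_r)\geq v(n)-\log_2r\quad(r\geq2),\qquad\text{and}\qquad v(c_1)=v(n)\ \text{ or }\ v(c_2)=v(n)-1.
\end{equation}
For $r_0>0$, the number of roots of depth at least $r_0$ in a regular disc is bounded in terms of $r_0$ alone. It is at most $2$ for $r_0=1$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:taylor} at the center. In type S the coefficient $c_1$ is a unit. In type E we have $v(c_0)=1$ by \eqref{eq:teich}, and $c_r$ is even unless $2^{v(h)}\mid r$.

In type L the inequality follows from $\binom hr=\frac{h(h-1)}{r(r-1)}\binom{h-2}{r-2}$. The second assertion holds because $\xi$ is not orthogonal to both $\eps$ and $\eps^2$, and is not orthogonal to $\eps^2$ if $h$ is odd. The number of roots with $v(\pi)\geq r_0$ is the largest $r$ that minimizes $v(c_r)+rr_0$. By \eqref{eq:coeffs} this is bounded, and is at most $2$ when $r_0=1$.
\end{proof}

\begin{lemma}
\label{lem:second}
Let $x$ be a common root at which $h$ and $h'$ have type L and the same parity, with $x^*=x^{*\prime}$. If $v(Y-1)>1$ and $v(Y'-1)>1$, then
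\[
v\Bigl(x^*\cdot\bigl(2g(h,\theta)+\tfrac12L^2\bigr)\Bigr)>\min\bigl(1,\,2v(L)-1\bigr).
\]
\end{lemma}
\begin{proof}
Equation \eqref{eq:typeL} gives $\sum_{r\geq1}n^{r-1}\,x^*\cdot L^r/r!=0$, and likewise for $h'$. By Corollary \ref{cor:g} we have $L-L'=2(n-n')(g(h,\theta)+O(2))$. Subtract the two equations and divide by $n-n'$. Replacing $L'$ by $L$ contributes $2x^*\cdot g(h,\theta)$ modulo $2\mm$. What remains is
\[
\frac12\,x^*\cdot L^2+\sum_{r\geq3}\frac{n^{r-1}-n'^{\,r-1}}{(n-n')\,r!}\,x^*\cdot L^r.
\]
Since $v(nL)>1$, $v(n'L)>1$ and $v(r!)\leq r-1$, each term of the last sum has valuation greater than $2v(L)-1$.
\end{proof}

\section{Ramification results}
The goal of this section is a lower bound for the depth of a common root. Throughout, $x=\hat\eps(1+\hat\alpha\pi)$ has depth $\rho=v(\pi)<1$. Since $\langle\hat\eps\rangle=1+O(2)$, the formulas of Lemma \ref{lem:powers} hold with $\langle x\rangle$ in place of $R$ and $\rho$ in place of $v(t)$. In type L it follows that $v(L)=v(\nabla L)=\mu(\rho)\leq2\rho-1$.

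\begin{lemma}
\label{lem:three}
Let $x$ be a root of $\Phi_h$. If $h$ is odd, assume that $\rho<1/2$. Then at least one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item The type is L, $Y=\exp(nL)$, and $v(nL)\geq2-2h_0\rho$.
\item The integer $h$ is even, $\rho\leq2^{-v(h)}$, and $x$ has a conjugate $x(1+\alpha t)$ over $K$ with $t\neq0$ and $v(t)\geq2/3$.
\item We have $h\equiv2\pmod4$ and $\xi\parallel\eps^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Type S does not occur, as $\rho<1$. In type L write $2^{v(n)}=2q$. Lemma \ref{lem:powers} gives $v(Y-1)\geq\min(2q\rho,\,1+q\rho,\,2)$, so (i) holds as soon as $q\rho\geq1-h_0\rho$.

Let $h$ be odd and suppose that $q\rho<1-\rho$. Then
\[
Y=1+\binom n{2q}\hat\alpha^{2q}\pi^{2q}+O(\pi^{4q})+O(2\pi^q).
\]
By \eqref{eq:cross} we get $x\parallel\nabla Y\parallel\nabla\hat\alpha^{2q}+O(\pi^{2q})+O(2/\pi^q)$. Both errors have valuation greater than $\rho$, contrary to the definition of depth. So (i) holds.

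Let $h$ be even and suppose that (i) fails. We claim that $\rho\leq2^{-v(h)}$, and that the roots of depth $\rho$ in the disc are simple and conjugate over $K$. In type E this is Lemma \ref{lem:count}. In type L we have $q\rho<1$, and we apply \eqref{eq:taylor} at the center. As $\xi$ is not orthogonal to both $\eps^q$ and $\eps^{2q}$, either $v(c_q)=1$ or $v(c_{2q})=0$. So some term $c_r\pi^r$ has valuation less than $2$, and the side of the Newton polygon belonging to $x$ descends from height $1$ to height $0$. By Dumas' criterion the corresponding factor is irreducible. The endpoints of the side are multiples of $q$, because $4\mid c_r$ when $q\nmid r$. Thus its length $1/\rho$, which exceeds $q$, is at least $2q$. This proves the claim.

Now apply \eqref{eq:taylor} at $x$. We have $c_0=0$, $c_1\neq0$ and $v(c_1)\geq v(h)$. If $\xi\nparallel\eps^2$, then $v(c_2)=v(h)-1$, so there is a root $t\neq0$ with $v(t)\geq1$. If $\xi\parallel\eps^2$ and $4\mid h$, then $v(c_4)=v(h)-2$, so there is one with $v(t)\geq2/3$. Since $\rho\leq1/2$, this root also has depth $\rho$, and (ii) holds. The remaining case is (iii).
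\end{proof}

We consider these three possibilities in turn at a common root $x$.

\begin{lemma}
\label{lem:one}
Suppose that $\rho<1/3$, or that $h$ and $h'$ are even. Then {\rm(i)} does not hold for both $h$ and $h'$.
\end{lemma}
\begin{proof}
Suppose that it does. By \eqref{eq:cross} and \eqref{eq:U} we have $x^*\parallel U(nL)\nabla L$ with $U(nL)=1+O(2^{1-2h_0\rho})$, and likewise for $h'$. In particular, every coordinate of $\nabla L$ has valuation $\mu(\rho)$. Since $L'=L+O(2)$, we get $\nabla L'/\nabla L=1+O(2^{2-2\rho})$. So $x^*$ and $x^{*\prime}$ lie in the same disc, and if $\rho<1/3$ then $x^{*\prime}\parallel x^*(1+O(2^r))$ for some $r>\rho$. The points $\omega$ and $\omega^2$ are $K$-rational and lie in different discs. Hence $h\equiv h'\pmod2$ and $x^*=x^{*\prime}$.

Scale $L$ to have valuation $0$ and apply \eqref{eq:cross} to its reduction. This shows that $\frac12x^*\cdot L^2$ has valuation exactly $2v(L)-1<1$, which contradicts Lemma \ref{lem:second}.
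\end{proof}

\begin{lemma}
\label{lem:two}
Suppose that {\rm(ii)} holds for $h'$. If $h$ is odd, then $\rho>1/4$. If $h$ is even, then $\xi\parallel\xi'$ and $\rho\geq1/6$; moreover $\rho\geq1/3$ if $4\mid h-h'$.
\end{lemma}
\begin{proof}
Let $xR$, with $R=1+\alpha t$, be the conjugate given by (ii). It is also a common root.

Let $h$ be odd and suppose that $\rho\leq1/4$. Then (i) holds for $h$, and $\nabla Y=cx$ with $v(c)=v(n)+\mu(\rho)\leq v(n)-1$. The triple $Y+\frac c3\alpha$ is constant, so $X\cdot\alpha$ is a unit multiple of $c\,x\cdot\alpha^2$, and hence of $c$. In the expansion \eqref{eq:taylor} at $x$ we thus have $c_0=0$ and $v(c_1)\leq v(n)-1$. For $r\geq2$, \eqref{eq:coeffs} gives
\[
v(c_rt^{r-1})\geq v(n)-\log_2r+\tfrac23(r-1)>v(n)-1.
\]
So $xR$ is not a root of $\Phi_h$, a contradiction.

Let $h$ be even. Put $w\defeq v(h-h')\geq1$ and $\nu\defeq\mu(v(t))$, so that $1/3\leq\nu\leq v(t)$. Passing from $x$ to $xR$ replaces $\theta$ by $\tilde\theta=\theta+O(t)$ and multiplies $X$ by $\exp(hZ)$, where
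\[
Z\defeq\log R+2(h-1)\bigl(g(h,\tilde\theta)-g(h,\theta)\bigr).
\]
We have $v(Z)=v(\nabla Z)=\nu$ by Lemma \ref{lem:powers}, and $Z'-Z=O(2^{w+1}t)$ by Corollary \ref{cor:g}. As $x$ and $xR$ are roots, \eqref{eq:cross} and \eqref{eq:U} give
\[
X\parallel U(hZ)\nabla Z,\qquad X'\parallel U(h'Z')\nabla Z'.
\]
Every coordinate of $\nabla Z$ therefore has valuation $\nu$, and $\nabla Z'/\nabla Z=1+O(2^{w+1})$. Also $v\bigl((h^r-h'^{\,r})/(r+1)!\bigr)\geq w-1$ for $r\geq1$, so $U(h'Z')=U(hZ)+O(2^{w-1+\nu})$. It follows that $X'/X\parallel1+O(2^{w-2/3})$.

On the other hand, $X'/X=x^{h'-h}(1+O(2^{w+1}))$. Hence $\eps^{h'-h}$ is a constant triple, and Lemma \ref{lem:powers} gives $\mu_w(\rho)\geq-2/3$. Thus $2\rho-1\geq-2/3$, and $4\rho-2\geq-2/3$ if $w\geq2$.
\end{proof}

\begin{lemma}
\label{lem:exceptional}
If {\rm(iii)} holds for $h$, and {\rm(i)} or {\rm(iii)} holds for $h'$, then $\rho$ exceeds a positive absolute constant.
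\end{lemma}
\begin{proof}
Suppose that $\rho$ is small. Below, $o(1)$ denotes a real quantity that tends to $0$ with $\rho$, uniformly in all other data, and $P\approx Q$ means $v(P-Q)\geq1-o(1)$. A polynomial of degree $d\leq6$ in $W[\pi]$ has valuation at most $d\rho$ at our point if its reduction is nonzero, and at least $1$ otherwise. As a triple of polynomials, $x$ reduces to $\eps+\pi\eps^2$.

The roots of $\Phi_2=-\frac65a$ are $K$-rational, so $h-2=2qm$ with $m$ odd and $q\geq2$ a power of $2$. Put $\tau\defeq\pi^q$ and $\eta\defeq\hat\alpha^q$, and consider the polynomials $A\defeq x^2\cdot\eta$ and $B\defeq x^2\cdot\eta^2$. The reduction of $B$ is nonzero, and that of $a$ has a nonzero linear term. Since $\langle x\rangle^q=1+\eta\tau+O(2)$, the equation $\Phi_h(x)=0$ gives $x^2\cdot(1+\eta\tau)^{2m}=O(4)$, that is,
\[
-2a+2mA\tau+\binom{2m}2B\tau^2=O(4)+O(2\tau^3)+O(\tau^4).
\]
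The first term dominates if $2q\rho>1+2\rho$, and the third dominates if $2q\rho<1-2\rho$. So $v(\tau)=q\rho=\frac12+o(1)$. With $z\defeq\tau^2/2$ we obtain
\begin{equation}
\label{eq:z}
Bz\approx a+A\tau,\qquad q\log x\approx\eta\tau+\eta^2z+\eta^4z^2.
\end{equation}

We claim that $y\cdot(q\log x)\approx0$ for one of the triples $y=x,\omega,\omega^2,x^2$. If (i) holds for $h'$, take $y=x^{*\prime}$ and expand $y\cdot\exp(n'L')=0$, using $v(n'L')\geq2-o(1)$. If (iii) holds for $h'$, then $q'\rho=\frac12+o(1)$ forces $q'=q$, so $4q\mid h'-h$. Then $X'/X\parallel\exp((h'-h)L_1)$ with $L_1=\log x+O(2)$ and $v((h'-h)L_1)\geq2-o(1)$. The same expansion gives $X\cdot(q\log x)\approx0$. As $X\parallel x^2(1+O(2)+O(\tau^2))$, we can take $y=x^2$.

Multiply the claim by $B^2$ and substitute \eqref{eq:z}. We get $P_0+P_1\tau\approx0$, where
\[
P_0\defeq a\bigl(B\,(y\cdot\eta^2)+a\,(y\cdot\eta^4)\bigr),\qquad P_1\defeq B\bigl(B\,(y\cdot\eta)+A\,(y\cdot\eta^2)\bigr)
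\]
have degree at most $6$ in $\pi$. For small $\rho$, both must vanish identically modulo $2$. But the Pl\"ucker identity on $V$ gives $P_1\equiv B\,(x^2\cdot y)(\eta\cdot\eta^2)\pmod2$, which is nonzero unless $y=x^2$. For $y=x^2$ we have $P_0\equiv a(B^2+a(x\cdot\eta^2)^2)\pmod2$, which is nonzero because $a$ does not reduce to a square in $\F(\pi)$.
\end{proof}

\begin{proposition}
\label{prop:depth}
There is an absolute constant $\rho_0>0$ such that every common root in a regular disc has depth at least $\rho_0$. If neither $h$ nor $h'$ has type L at such a root, then $\xi\parallel\xi'$ or $\xi\parallel\eps^2$.
\end{proposition}
\begin{proof}
The first statement follows from Lemmas \ref{lem:three}--\ref{lem:exceptional}. For the second, Lemma \ref{lem:count} shows that both types are E or both are S. If they are E and $\xi\nparallel\eps^2$, then (ii) holds for $h$, and Lemma \ref{lem:two} gives $\xi\parallel\xi'$.

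If they are S, write $x=[\eps](1+2\delta)$. By \eqref{eq:teich}, the congruence $\sum x_i^h\equiv0\pmod4$ says that $\sigma(\xi)+(\xi\cdot\bar\delta)^2=0$. The same equation holds for $\xi'$ and, since $\sum x_i=0$, for $\eps$. Its left side is a nonzero quadratic form on $V$, as $\sigma$ is not a square. Since $\xi$ and $\xi'$ are not proportional to $\eps$, they are proportional to each other.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
It remains to show that only finitely many discs contain a common root. We do this by passing to a limit.

Fix a nonprincipal ultrafilter on $\mathbb{N}$. Let $\CC$ be the ring of bounded sequences in $\mathbb{C}_2$ modulo those that tend to $0$ along the ultrafilter. This is a complete, algebraically closed valued field. The sequences in $W$ give the subring $W(\F^*)$, where $\F^*$ is the ultrapower of $\F$, and the sequences in $\Z_2$ give $\Z_2$. Call a function \emph{admissible} if it is built by composition from rational functions and convergent power series with coefficients in $\Q_2$.

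\begin{lemma}
\label{lem:derivation}
Let $f_1,\dots,f_r$ be nonzero elements of $\F^*$ that generate an infinite field $\kappa$, and put $K_0\defeq W(\kappa^{\mathrm{perf}})[1/2]$. Let $\lambda\in\CC$ be algebraic over $K_0$ and a simple zero of $F(\,\cdot\,,[f_1],\dots,[f_r])$, with $F$ admissible. Then there are a field $\mathcal R$, containing the values of all admissible functions at $(\lambda,[f_1],\dots,[f_r])$, and a $\Q_2$-linear derivation $D\colon\mathcal R\to\CC^m$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $D$ obeys the chain rule for admissible functions.
\item For $f$ in the group generated by the $f_i$, the vector $D\log[f]\defeq D[f]/[f]$ lies in $\Z^m$, and it vanishes only if $f$ is a root of unity.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\kappa^\times$ is the product of a finite group of odd order and a free abelian group. So there are $b_1,\dots,b_m\in\kappa^\times$, independent modulo squares, such that each $f_i$ is a root of unity times a monomial in them. An element of $\kappa$ killed by all derivations is a square. As $\kappa$ is infinite, some derivation $\partial$ of $\kappa$ kills no nonempty product of distinct $b_i$. The elements $e_i\defeq\partial b_i/b_i$ are then linearly independent over $\F_2$. Since $\kappa$ is separably generated over $\F_2$, there is a homomorphism $\kappa\to\kappa[[T]]$ of the form $f\mapsto f+(\partial f)T+\cdots$.

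Choose $\varpi\in\CC$ with $v(\varpi)=3/2$, together with compatible $2$-power roots. For each $n$, pass to perfections and substitute $T^{1/2^i}\mapsto\varpi^{2^{n-i}}$. This gives a homomorphism $\kappa^{\mathrm{perf}}\to\OO_\CC/2$. As in the construction of Fontaine's map $\theta$, it lifts to $W(\kappa^{\mathrm{perf}})$ and yields an isometric embedding $\Theta_n\colon K_0\to\CC$. We have
\[
\Theta_n[b_i^{1/2^{n+1}}]=[b_i^{1/2^{n+1}}]\bigl(1+[e_i^{1/2^{n+1}}]\varpi^{1/2}+O(2)\bigr).
\]
Raising this to the power $2^{n+1}$ gives
\[
\Theta_n[b_i]=[b_i](1+2^n\varpi s_{n,i}),\qquad s_{n,i}=[e_i^{1/2^n}]+O(2^{1/4}).
\]
The Moore determinant of the $e_i$ is nonzero, so any $m$ consecutive vectors $s_n=(s_{n,i})_i$ form a basis of $\OO_\CC^m$.

For each $f\in\kappa^{\mathrm{perf}}$ we have $\Theta_n[f]\equiv[f]\pmod2$ when $n$ is large. Applying this to $2$-power roots shows that $\Theta_n$ tends pointwise to the identity on $K_0$. By continuity of roots we can extend the $\Theta_n$ to $K_0(\lambda)$ so that this remains true. The extensions are isometric, so they commute with admissible functions.

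Let $\mathcal R$ be the set of $y\in K_0(\lambda)$ for which there is a vector $Dy\in\CC^m$ with
\[
\frac{\Theta_ny-y}{2^n\varpi}-\sum_{i=1}^m(Dy)_i\,s_{n,i}\longrightarrow0.
\]
Such a vector is unique, by the basis property. Taylor's formula shows that $\mathcal R$ is closed under admissible functions and that (a) holds. Roots of unity in $K_0$ lie in $\mathcal R$ and are killed by $D$, and the $D\log[b_i]$ are the standard basis vectors. This gives (b). Finally, $F(\Theta_n\lambda,\Theta_n[f_1],\dots,\Theta_n[f_r])=0$, so $\lambda\in\mathcal R$ by the implicit function theorem.
\end{proof}

\begin{proposition}
\label{prop:finite}
There is a finite set of discs, independent of $h$ and $h'$, that contains every common root.
\end{proposition}
\begin{proof}
Otherwise there is a sequence of data $(x,h,h')$ in which the common roots $x$ lie in distinct regular discs. Normalize $x=(\lambda,-1-\lambda,1)$, so that $\eps$, $\xi$ and $\xi'$ have third coordinate $1$. We may assume that the types and parities of $h$ and $h'$ are constant along the sequence. For $s\in\Z_2$ put
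\[
X_\xi(s)\defeq[\xi]\langle x\rangle^su(s,\theta),
\]
and let $F_\xi(s)$ be the sum of its coordinates. Then $F_\xi(h)=F_{\xi'}(h')=0$. In type L there is also the trivial zero $F_\xi(h_0)=0$, and $h_0\neq h$.

\smallskip
\emph{Passing to the limit.} By Proposition \ref{prop:depth}, the $r$-th Mahler coefficient of $F_\xi$ has valuation at least $r\rho_0$. So the functions $F_\xi$ are analytic and uniformly bounded on discs of a fixed radius. Their zeros therefore pass to the limit, and multiplicities add when zeros collide. From now on the same letters denote the limits. Thus $\lambda\in\CC$, $h,h'\in\Z_2$, and $\eps,\xi,\xi'$ have coordinates in $\F^*$, with $\eps_1$ transcendental over $\F_2$. It may now happen that $h=h'$ or $h=h_0$.

For fixed $s$, the coordinates of $X_\xi(s)$ and their $s$-derivatives are admissible functions of $\lambda$, $[\eps]$ and $[\xi]$. In types S and E we have $\partial F_\xi(h)/\partial\lambda\neq0$. Indeed, before the limit this derivative is a unit, or a unit times the different of an Eisenstein polynomial of degree at most $1/\rho_0$. In type L, the value of $F_\xi(s)/(s-h_0)$ at $s=h$ vanishes at $\lambda$, and by \eqref{eq:coeffs} its first or second $\lambda$-derivative does not. In every case $\lambda$ is a simple zero of an admissible function, which is a power series in $\lambda-[\eps_1]$. So Lemma \ref{lem:derivation} applies to $\lambda$ and the coordinates of $\eps$, $\xi$ and $\xi'$; here $\lambda$ is algebraic over $K_0$ by Weierstrass preparation.

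\smallskip
\emph{Differentiating.} Put $E\defeq D\log[\eps]$ and $\Xi\defeq D\log[\xi]$. These are triples of vectors in $\Z^m$ with third entry $0$. The vectors $E_1$ and $E_2$ are independent, because $\eps_1$ and $\eps_2=1+\eps_1$ are multiplicatively independent. Write $\equiv$ for congruence modulo $\CC\,D\lambda$. The chain rule gives
\begin{equation}
\label{eq:dlog}
D\log X_\xi(s)\equiv\Xi-sE.
\end{equation}
It also shows that, modulo $\CC\,D\lambda$, the function
\[
\Omega(s)\defeq X_\xi(s)\cdot(\Xi-sE)
\]
vanishes at $h$ to at least the same order as $F_\xi$.

In types S and E put $A\defeq\Xi-hE$ and $\gamma\defeq1$. In type L, where $\Xi=h_0E$, put $A\defeq E$ and $\gamma\defeq h_0-h$. With $X\defeq X_\xi(h)$ we have in all cases
\begin{equation}
\label{eq:XA}
D\log X\equiv\gamma A,\qquad X\cdot A\equiv0.
\end{equation}
In types S and E, moreover, $X\cdot A$ equals $D\lambda$ times a nonzero scalar.

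Let $\spn A$ be the $\Q_2$-span of $A_1$ and $A_2$, and put $w\defeq X_1/X_2$, so that $X\parallel(w,1,-1-w)$. The residue of $w$ is not in $\F_2$, so $w\notin\Q_2$. Hence $\spn A$ is the smallest subspace of $\Q_2^m$ whose $\CC$-span contains $X\cdot A$. If it has dimension $2$, then $D\lambda$ is a nonzero multiple of $X\cdot A$, and
\begin{equation}
\label{eq:irrational}
\text{no nonzero vector of $\Q_2^m$ is congruent to $0$.}
\end{equation}

\smallskip
\emph{Case 1: $(\xi,h)\neq(\xi',h')$.} We first show that $\spn A=\spn A'=\spn E$. If one of the types is L, then $A$ or $A'$ equals $E$. Otherwise Proposition \ref{prop:depth} leaves two possibilities. Either $\xi=\xi'$, and then $A-A'=(h'-h)E$ with $h\neq h'$. Or $\xi=\eps^2$, and then $A=(2-h)E$ with $h\neq2$, since $F_\xi(2)=-\frac65a\neq0$. In all cases $\spn E\subset\spn A+\spn A'$. So $D\lambda\neq0$, and both $X\cdot A$ and $X'\cdot A'$ are nonzero multiples of it. The two spans are therefore equal, and equal to $\spn E$. In particular \eqref{eq:irrational} holds, and $w'=N(w)$ for a M\"obius transformation $N$ over $\Q_2$.

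By \eqref{eq:XA} and \eqref{eq:irrational}, $\gamma=0$ if and only if $Dw\equiv0$. So $\gamma=0$ if and only if $\gamma'=0$. If both vanish, then $A=A'=E$ and $w=w'$. This gives $\xi=\xi'$ and $h=h_0=h'$, which is excluded. Hence $\gamma\gamma'\neq0$ and $Dw\not\equiv0$, and $w$ is transcendental over $\Q_2$.

By \eqref{eq:XA}, $D\log w'$ and $D\log(1+w')$ are congruent to $\Q_2$-linear combinations of $D\log w$ and $D\log(1+w)$. So the logarithmic derivatives of the rational functions $N$ and $1+N$ have no finite poles other than $0$ and $-1$. Thus $N$ permutes $\{0,-1,\infty\}$, which means that $X'\parallel PX$ for a permutation $P$ of the coordinates. Reducing, we get $\xi'\parallel P\xi$, so $\nabla\Xi'=\nabla P\Xi$. Then \eqref{eq:dlog} and \eqref{eq:irrational} give $h'\nabla E=h\nabla PE$. In other words, $hP$ acts as the scalar $h'$ on $\Q_2^3$ modulo constant triples.

If $h=0$, then $\sum[\xi_i]=0$, so $\sigma(\xi)=0$ by \eqref{eq:teich}. The type is then L and $\gamma=0$, which is false. So $P$ acts as a scalar and is the identity. Therefore $h=h'$ and $\xi=\xi'$, a contradiction.

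\smallskip
\emph{Case 2: $(\xi,h)=(\xi',h')$.} Now $F_\xi$ vanishes at $h$ to order at least $2$, and to order at least $3$ if the type is L and $h=h_0$. Let $Q$ be the logarithmic $s$-derivative of $X_\xi(s)$ at $h$. Then
\[
X\cdot Q=0,\qquad DQ\equiv-E.
\]
In type L we have $\Omega(s)=(h_0-s)X_\xi(s)\cdot E$, so $X\cdot E\equiv(XQ)\cdot E\equiv0$. This forces $Q_1=Q_2$. Applying $D$ gives $E_1\equiv E_2$, contrary to \eqref{eq:irrational}.

In types S and E, the derivative of $\Omega$ at $h$ gives $X\cdot E\equiv(XQ)\cdot A$. As $D\lambda$ is a multiple of $X\cdot A$, it follows that $\spn A=\spn E$. So $Dw\not\equiv0$, and $w$ is transcendental over $\Q_2$. For $i=1,2$ put $q_i\defeq Q_i-Q_3$. By \eqref{eq:XA} we have $Dq_i\equiv-E_i\equiv r_i(w)Dw$, where $r_i$ is a nonzero $\Q_2$-linear combination of $1/w$ and $1/(1+w)$. Applying $D$ to $wq_1+q_2=0$ gives $q_1=-wr_1-r_2$. Applying it again shows that $r_1$ is the derivative of a rational function. This is impossible, because $r_1$ has a nonzero residue.
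\end{proof}

{\it Proof of Theorem \ref{thm:main}}:
Let $k=2h$. A root of $\varphi_k$ shared with another $\varphi_l$ is the $j$-invariant of a common root of $\Phi_h$ and $\Phi_{l/2}$. That root lies in the finite set of discs of Proposition \ref{prop:finite}. By Lemma \ref{lem:irregular}, each irregular disc contains at most two such roots. In a regular disc they have depth at least $\rho_0$, so Lemma \ref{lem:count} bounds their number independently of $h$. This proves the first statement.

For the second, choose $M$ divisible by $8$ such that $\eps^{M/2}=(1,1,1)$ for a representative $\eps$ of each regular disc in the finite set. If $M\mid k$, then $\Phi_h$ has no root in those discs, and Lemma \ref{lem:irregular} excludes the irregular ones. \qed

\section{Proof of Theorem \ref{thm:eight}}
Let $h=k/2$ and $h'=l/2$, both divisible by $4$, and let $x$ be a common root. By Lemma \ref{lem:irregular} its disc is regular. Suppose that $\rho<1$. If (ii) of Lemma \ref{lem:three} holds for either weight, then $\rho\leq1/4$, whereas Lemma \ref{lem:two} gives $\rho\geq1/3$. Otherwise (i) holds for both, contrary to Lemma \ref{lem:one}. So $\rho=1$, and both types are L.

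The cyclic permutations of the coordinates preserve the discs of $\omega$ and $\omega^2$, and fix only these two points. Each disc contains at most two roots of depth $1$. So if $x$ lies in one of these discs, it equals $\omega$ or $\omega^2$, and $j=0$.

Assume that $x$ lies in another disc. After permuting the coordinates we may take $x^*=\omega$. Write $x=\omega+t\omega^2$, and put $T\defeq\bar t$ and $c\defeq T^3$, so that $c\neq0,1$. We have $a=-3t$ and $t=[T](1+2y_0)$ with $y_0\in\OO$. Define $y\in\F$ by $\bar y_0=(1+c)y$. For the rest of the proof, write triples over $\F$ as $Z=Z_{(0)}+Z_{(1)}\bar\omega+Z_{(2)}\bar\omega^2$. Then $\bar\omega\cdot Z=Z_{(2)}$, $\bar\omega^2\cdot Z=Z_{(1)}$ and $\bar\omega\cdot Z^2=Z_{(1)}^2$.

Let $\langle x\rangle=1+2\delta$. From $1+[f]\equiv[1+f]+2[f^{1/2}]\pmod4$ we obtain
\[
\bar\delta=\frac{T^{1/2}\bar\omega^2+T\bar y_0\bar\omega}{1+T\bar\omega},\qquad\text{where}\quad\frac1{1+T\bar\omega}=\frac{1+T\bar\omega+T^2\bar\omega^2}{1+c}.
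\]
Hence
\[
\bar\delta_{(1)}=Ty+\frac{T^{5/2}}{1+c},\quad\bar\delta_{(2)}=T^2y+\frac{T^{1/2}}{1+c},\quad\bar\theta_{(1)}=\frac T{(1+c)^2},\quad\bar\theta_{(2)}=\frac{T^5}{(1+c)^2}.
\]
Both $L/2$ and $L'/2$ reduce to $\ell\defeq\bar\delta+\bar\delta^2+1+\bar\theta$, and
\[
\ell_{(1)}=Ty+T^4y^2+\frac{T^{5/2}}{1+c},\qquad\ell_{(2)}=T^2y+T^2y^2+\frac{T^{1/2}}{1+c}.
\]
Dividing \eqref{eq:typeL} by $2h$ and reducing gives $\ell_{(2)}=0$. In particular $y\neq0$. If $x^{*\prime}=\omega^2$, then also $\ell_{(1)}=0$, which is impossible since $\ell_{(1)}+T^2\ell_{(2)}=Ty(1+c)$. So $x^{*\prime}=\omega$, and Lemma \ref{lem:second} gives $\ell_{(1)}^2=\bar\theta_{(2)}$. This says that $y=1/c$, and then $\ell_{(2)}=0$ becomes
\[
c^4+c^3+1=0.
\]
There are twelve such values of $T$. Each gives at most one common root, because $1/c$ is a simple root of $\ell_{(2)}$ as a polynomial in $y$. The cyclic permutations act freely on these points, so they account for at most four values of $j$.

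Finally, $c$ has order $15$, so $T$ has order $45$ and $T^{15}$ is a primitive cube root of unity. Thus $\eps^{16}$ is proportional to a nontrivial cyclic permutation of $\eps=\bar\omega+T\bar\omega^2$. The order of $\eps$ modulo scalars therefore divides $1+16+256=3\cdot7\cdot13$. It is divisible by $13$, since otherwise $T$ would lie in $\F_{64}$. As $\eps^h$ and $\eps^{h'}$ have order exactly $3$ modulo scalars, $h$ and $h'$ are divisible by $13$ and not by $3$. This proves the first statement.

If $3\nmid kl$, then $E_k$ and $E_l$ both vanish at $e^{2\pi i/3}$. If $3\mid k$, say, then $\Phi_h$ is a unit at $\omega$ and $\omega^2$, and we have shown that there is no other common root. \qed

\end{document}
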